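# The central limit problem for recurrences with degenerate limit equation

Claude

*Autonomous unpublished manuscript*

Many divide-and-conquer recurrences lead, after normalization, to the limit equation $X\overset{\mathcal L}{=}X$, from which the contraction method can extract nothing. We solve the limit problem for such recurrences when the scale decreases without macroscopic jumps along the recursion. Indices and tolls are arbitrary, and no moments are assumed. The limit laws are exactly the selfdecomposable laws, and convergence is equivalent to explicit conditions on the solutions of linear recurrences. For arbitrary branching with finite variances we prove a Lindeberg–Feller theorem. It yields Pittel's principle, that nearly linear mean and variance force a normal limit, for every splitting distribution. When rare macroscopic splits occur, an infinitesimal fixed-point equation replaces the degenerate one. The applications include the destruction of random recursive trees and the Sackin index of the critical beta-splitting tree.

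**1. Introduction and the degenerate limit problem.** Costs of recursive algorithms and parameters of random trees often obey

$$Y_n\overset{\mathcal L}{=}\sum_{r=1}^K Y^{(r)}_{I_r^{(n)}}+b_n,\qquad n\ge n_0. \tag{1}$$

Here the sequences $(Y_k^{(r)})_{k\ge0}$ are independent copies of $(Y_k)$. They are independent of the vector formed by the indices $I_r^{(n)}\in\{0,\dots,n\}$ and the toll $b_n$. For $X_n=(Y_n-m_n)/a_n$ the recurrence becomes

$$X_n\overset{\mathcal L}{=}\sum_{r=1}^K A_r^{(n)}X^{(r)}_{I_r^{(n)}}+b^{(n)},\qquad A_r^{(n)}=\frac{a_{I_r^{(n)}}}{a_n},\quad b^{(n)}=\frac{b_n-m_n+\sum_r m_{I_r^{(n)}}}{a_n}. \tag{2}$$

The contraction method of Rösler (1991, 1992), Rachev and Rüschendorf (1995) and Neininger and Rüschendorf (2004a) passes to the limit in the coefficients of (2). It identifies the limit law as the solution of the resulting fixed-point equation. If $A_1^{(n)}\to1$ and all other coefficients tend to $0$, every law is a solution.

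Neininger and Rüschendorf (2004b) proved a normal limit law, with a rate, in this degenerate situation. They assume that the variance is a power of $\ln n$ up to a suitable error term, and they impose third moment bounds. They also remark that a stable version should be possible. Kolesnik (2025) adapted their proof to a borderline example.

Other limit laws have been found mainly for $K=1$ and unit tolls, by methods adapted to the indices. Stable laws were obtained by Drmota, Iksanov, Möhle and Rösler (2009), Iksanov and Möhle (2008) and Alsmeyer and Marynych (2016). Exponential functionals were obtained by Haas and Miermont (2011) and Bertoin and Kortchemski (2016). This leaves three general questions. Which laws can occur? When exactly does $(X_n)$ converge? What replaces the limit equation?

Theorem 2.1 answers the first two questions whenever the scale $a_n$ has no macroscopic jumps along the recursion. This includes the recurrences with logarithmic variance considered in Theorem 2.1 of Neininger and Rüschendorf (2004b). The answer is the one known for sums of independent variables. The limits form Lévy's class of selfdecomposable laws, and $Y_n$ converges exactly when an accompanying compound Poisson law does.

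Theorem 5.1 gives necessary and sufficient conditions for a normal limit under Feller's negligibility condition, for any $K$ and whether or not the limit equation degenerates. As a consequence we prove the principle of Pittel (1999) for nearly linear mean and variance, with no regularity assumption on the splitting distribution. Theorem 5.3 answers the third question, under finite variances, by an infinitesimal fixed-point equation. We do not study rates of convergence.

Some ingredients are classical. Accompanying laws and truncated means go back to the theory in Gnedenko and Kolmogorov (1954). Selfdecomposability of limits under strong mixing was proved by Bradley and Jurek (2014). Limit theorems for dependent sums in terms of conditional characteristics are in Brown and Eagleson (1971), Durrett and Resnick (1978) and Jacod and Shiryaev (2003). Those theorems require convergence in probability of random characteristics, and their converses concern convergence of processes. The point here is that a recurrence concerns all starting sizes at once. This forces the characteristics to concentrate, so that their expectations decide the matter, and one-dimensional convergence suffices for the converse.

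Section 2 states the criterion and Section 3 proves it. Section 4 contains applications. Section 5 treats general branching.

**2. The limit laws and a criterion for convergence.** We first consider

$$Y_n\overset{\mathcal L}{=}Y_{I_n}+b_n,\qquad n\ge n_0, \tag{3}$$

where $(I_n,b_n)$ is independent of $(Y_k)$, $I_n\in\{0,\dots,n\}$ and $\mathbb P(I_n=n)<1$. Index and toll may depend on each other. The recurrence (1) takes this form when the subproblems $r\ge2$ are counted as part of the toll.

For $0\le k<n_0$ put $I_k=-1$ and $b_k=Y_k$. The variables $Y_k$, and all scales and centerings, are set to $0$ at the index $-1$. Iterating (3) produces a nonincreasing Markov chain $N_0=n,N_1,\dots$, absorbed at $-1$. Let $G(n,k)\le1/\mathbb P(I_k\ne k)$ be its expected number of visits to $k$, and write

$$\mathcal G_n[z_k]:=\sum_{k=0}^nG(n,k)z_k .$$

Thus $x_n=\mathcal G_n[z_k]$ is the solution of the linear recurrence $x_n=\mathbb Ex_{I_n}+z_n$ with $x_{-1}=0$.

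A *scale* is a positive nondecreasing sequence $a_n\to\infty$. We call it *continuous* if

$$\mathcal G_n\big[\mathbb E(a_k-a_{I_k})^2\big]=o(a_n^2). \tag{4}$$

This is the cumulative form of the degeneracy $a_{I_n}/a_n\to1$. Since $\mathcal G_n[\mathbb E(a_k-a_{I_k})]=a_n$, a sufficient condition is

$$\mathbb E(a_n-a_{I_n})^2=o\big(a_n\,\mathbb E(a_n-a_{I_n})\big). \tag{5}$$

Given a centering $(m_n)$, define the *defects* $D_k$ and the functions $g_k$ and $\Psi_n$ by

$$D_k:=b_k+m_{I_k}-m_k,\qquad g_k(\theta):=\mathbb Ee^{i\theta D_k}-1,\qquad \Psi_n(\theta):=\mathcal G_n[g_k(\theta)].$$

Then $\exp\Psi_n(t/a_n)$ is the characteristic function of the compound Poisson law with Lévy measure $\sum_kG(n,k)\mathcal L(D_k/a_n)$. We call it the *accompanying law*. The centering is *admissible* if

$$\sup_n\mathcal G_n\big[|g_k(t/a_n)|\big]<\infty\qquad\text{for every }t\in\mathbb R .$$

Recall that $X$ is *selfdecomposable* if for each $q\in(0,1)$ we have $X\overset{\mathcal L}{=}qX+X_q$ with some $X_q$ independent of $X$. Put $h(x)=(-1)\vee(x\wedge1)$.

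THEOREM 2.1. *Let $(Y_n)$ satisfy (3) and let $(a_n)$ be a continuous scale.*

(i) *If $(Y_n-c_n)/a_n$ converges in law for some reals $c_n$, the limit is selfdecomposable. For given $(I_n)$ and $(a_n)$, every selfdecomposable law is the limit for suitable tolls and initial values.*

(ii) *If $(m_n)$ is admissible, then $(Y_n-m_n)/a_n\overset{\mathcal L}{\to}X$ if and only if the accompanying laws converge weakly to $\mathcal L(X)$.*

(iii) *For arbitrary reals $c_n$ put*

$$m_n:=c_n+\mathcal G_n\Big[a_k\,\mathbb Eh\Big(\frac{b_k+c_{I_k}-c_k}{a_k}\Big)\Big]. \tag{6}$$

*Then $(Y_n-c_n)/a_n$ converges in law if and only if $(m_n)$ is admissible, $(m_n-c_n)/a_n$ has a finite limit $\gamma$, and the accompanying laws converge weakly. The limit is the limit of the accompanying laws, shifted by $\gamma$.*

The conditions in (iii) involve only the pairs $(I_k,b_k)$, the normalization and linear recurrences. For $I_n=n-1$, condition (4) says $a_{n+1}/a_n\to1$, and we recover the classical theory of normed sums of independent variables.

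In applications a single step of the recurrence often determines the limit.

COROLLARY 2.2. *Let $(a_n)$ be a continuous scale and $(m_n)$ any centering. Assume that $\varepsilon_n:=\mathbb E(1-a_{I_n}/a_n)>0$ for large $n$ and that*

$$g_n(t/a_n)/\varepsilon_n\to\kappa(t)$$

*locally uniformly. Assume also that for some $s\in(0,1]$ we have $|g_n(t/a_n)|\le C\varepsilon_n|t|^s$ for $|t|\le1$ and large $n$. Then $(Y_n-m_n)/a_n$ converges to the law with characteristic function*

$$\varphi(t)=\exp\int_0^t\frac{\kappa(u)}u\,du .$$

**3. Proof of the criterion.** Let $\mathbb P_k$ govern the chain started at $k$ together with its tolls, and let $\mathcal F_j$ be generated by the first $j$ steps. Put

$$\alpha_j:=a_{N_j},\qquad\tau(q):=\min\{j:\alpha_j\le qa_n\},\quad 0\le q\le1 .$$

The absorption time $\tau(0)$ has finite mean, and sums over $j$ run over $j<\tau(0)$. By (4),

$$\max_{k\le n}\mathbb E_k\max_j(\alpha_j-\alpha_{j+1})^2=o(a_n^2). \tag{7}$$

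In particular, $\alpha_{\tau(q)}/a_n\to q$ in probability under $\mathbb P_n$. For a complex function $F$ of the index write $\Delta F_k=F(I_k)-F(k)$. For any $z\in\mathbb C$,

$$\mathbb E|F(I_k)-z|^2-|F(k)-z|^2=\mathbb E|\Delta F_k|^2+2\operatorname{Re}\big(\overline{(F(k)-z)}\,\mathbb E\Delta F_k\big). \tag{8}$$

The first lemma provides the concentration mentioned in the Introduction.

LEMMA 3.1. *Let $F=F^{(n)}$ be functions on $\{-1,\dots,n\}$ with $\max_k|F(k)-f(a_k/a_n)|\to0$, where $f$ is continuous on $[0,1]$. If $\mathcal G_n[|\mathbb E\Delta F_k|]\le V$ for all $n$, then $\mathcal G_n[\mathbb E|\Delta F_k|^2]\to0$.*

PROOF. Let $q_i=1-i/l$ for $0\le i\le l$, and let $\omega$ be the modulus of continuity of $f$ at $1/l$. For $\tau(q_{i-1})\le j<\tau(q_i)$ we have $|F(N_j)-f(q_{i-1})|\le\omega+o(1)$. Also $F(N_{\tau(q_i)})\to f(q_i)$ boundedly in probability. Sum (8) along the chain, using $z=f(q_{i-1})$ on the $i$th of these time intervals. This gives

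$$\limsup_n\mathcal G_n[\mathbb E|\Delta F_k|^2]\le\sum_i|f(q_i)-f(q_{i-1})|^2+2\omega V .$$

The difference $f(q_i)-f(q_{i-1})$ is the limit of the expected sum of the drifts $\mathbb E\Delta F_k$ over the $i$th interval. Hence $\sum_i|f(q_i)-f(q_{i-1})|\le V$, and the bound is at most $3\omega V$. Let $l\to\infty$. □

In the next two lemmas we assume $(Y_n-c_n)/a_n\overset{\mathcal L}{\to}X$, and $\varphi$ is the characteristic function of $X$. Let $d_j$ be the defect, with respect to $(c_k)$, of the step from $N_j$ to $N_{j+1}$. Put $S_j=\sum_{i<j}d_i$. Under $\mathbb P_k$ the total sum has the law of $Y_k-c_k$, whose characteristic function we denote by $\varphi_k$. Then

$$\max_{k\le n}|\varphi_k(t/a_n)-\varphi(ta_k/a_n)|\to0 \tag{9}$$

locally uniformly in $t$. For large $k$ this follows from the assumed convergence, and for bounded $k$ both terms tend to $1$. For stopping times $\sigma\le\tau$,

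$$\mathbb E\big[e^{i\theta(S_\tau-S_\sigma)}\varphi_{N_\tau}(\theta)\mid\mathcal F_\sigma\big]=\varphi_{N_\sigma}(\theta). \tag{10}$$

LEMMA 3.2. (a) *We have $\sup_k\mathbb P_k(\max_j|S_j|>xa_k)\to0$ as $x\to\infty$.*

(b) *The limit $X$ is selfdecomposable and $\varphi$ has no zeros. For $1=q_0>\dots>q_l>0$, the variables $(S_{\tau(q_i)}-S_{\tau(q_{i-1})})/a_n$ converge jointly in law under $\mathbb P_n$.*

(c) *Let $\rho=\min\{j:\alpha_j\le(\alpha_0-\eta a_n)^+\}$. For every $\delta>0$,*

$$p(\eta,\delta):=\limsup_n\max_{k\le n}\mathbb P_k\Big(\max_{j\le\rho}|S_j|>\delta a_n\Big)\to0\qquad\text{as }\eta\downarrow0 .$$

PROOF. (a) By tightness, $\omega(x)=\sup_k\mathbb P(|Y_k-c_k|>xa_k)\to0$. Stop when $|S_j|$ first exceeds $2xa_k$. With conditional probability at least $1-\omega(x)$, the remaining sum is at most $xa_k$ in modulus. Hence, as in Ottaviani's inequality,

$$\mathbb P_k\Big(\max_j|S_j|>2xa_k\Big)\le\frac{\omega(x)}{1-\omega(x)} .$$

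(b) By (a), $S_{\tau(q)}/a_n$ is tight. Along a subsequence it has a limit with characteristic function $\chi$, and (7), (9) and (10) give $\varphi(t)=\varphi(qt)\chi(t)$. So $X$ is selfdecomposable. It is therefore infinitely divisible, and $\varphi$ has no zeros [Sato (1999), Proposition 15.5 and Lemma 7.5]. The same three relations now show that the conditional characteristic function of the $i$th increment, given $\mathcal F_{\tau(q_{i-1})}$, tends in probability to $\varphi(q_{i-1}t)/\varphi(q_it)$. This implies joint convergence.

(c) We use a stopping time argument in the manner of Aldous (1978). Let $\sigma$ be the minimum of $\rho$ and the first time $|S_j|>\delta a_n$. By (7), $0\le a_k-\alpha_\sigma\le\eta a_n+o_{\mathbb P}(a_n)$ uniformly in $k\le n$. For $|t|\le T:=2/\delta$, (9) and (10) yield

$$|\varphi(ta_k/a_n)|\,\big|\mathbb E_ke^{itS_\sigma/a_n}-1\big|\le\sup_{|u-u'|\le\eta T}|\varphi(u)-\varphi(u')|+o(1).$$

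The first factor is bounded away from $0$. It remains to apply

$$\mathbb P_k(|S_\sigma|>\delta a_n)\le T^{-1}\int_{-T}^T\big(1-\mathbb E_ke^{itS_\sigma/a_n}\big)\,dt.\qquad\square$$

Now truncate each step at its own scale. Put

$$r(x,a)=x-ah(x/a),\qquad r_j=r(d_j,\alpha_j),\qquad\widetilde Y=\sum_j(d_j-r_j).$$

The function $r$ is $1$-Lipschitz in each variable and vanishes for $|x|\le a$. By (6), $\mathbb E_n\widetilde Y=m_n-c_n$.

LEMMA 3.3. *We have $\mathbb E_n\sum_j(|r_j|\wedge a_n)=O(a_n)$ and $\mathbb E_n\widetilde Y^2=O(a_n^2)$. Under $\mathbb P_n$, the variables $\widetilde Y/a_n$ converge in law.*

PROOF. *The bounds.* Call step $j$ *large* if $|d_j|>\alpha_j$. By Lemma 3.2(c), there are $\eta\in(0,1/2)$ and $k_0$ with the following property. From any $k\ge k_0$, a large step occurs at a scale above $(1-\eta)a_k$ with probability at most $1/2$.

By the Markov property, the expected number of large steps from indices $\ge k_0$ with scale in a given band $((1-\eta)y,y]$ is then at most $1$. The expected number of all steps from indices below $k_0$ is bounded. Hence, for $0<y\le a_n$,

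$$\mathbb E_n\#\{j:\ j\text{ is large},\ \alpha_j>y\}\le C\big(1+\ln(a_n/y)\big).$$

Choose $M\ge1$ with $\mathbb P_k(\max_j|S_j|>Ma_k/2)\le1/4$ for all $k$. Again by the Markov property, the expected number of steps with $\alpha_j\le y$ and $|d_j|>My$ is at most $1$. A step with $|r_j|>My$ is counted in one of these two estimates. Integrating over $y\in(0,a_n)$ gives

$$\mathbb E_n\sum_j(|r_j|\wedge Ma_n)\le C'a_n\qquad\text{for all }n\ge0 .$$

Put $M'=M/2+4C'$. By Markov's inequality and the choice of $M$, under every $\mathbb P_k$ the partial sums of $\widetilde Y$ stay within $M'a_k$ of $0$ with probability at least $1/2$. Under $\mathbb P_n$ their increments are bounded by $a_n$. Restarting the chain yields $\mathbb P_n(|\widetilde Y|>l(M'+1)a_n)\le2^{-l}$, which proves the second bound.

*Convergence.* Fix $q\in(0,1)$, $\delta\in(0,q/8)$ and a partition $1=q_0>\dots>q_l=q$ of mesh at most $\eta$. The $i$th *window* consists of the steps $\tau(q_{i-1})\le j<\tau(q_i)$. Let $B_i$ be the sum of their defects and put

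$$U=\sum_{i=1}^l\big(B_i-r(B_i,q_{i-1}a_n)\big).$$

By Lemma 3.2(b), $U/a_n$ converges in law. We compare $U$ with $\widetilde Y$.

Let $\sigma_0=0$ and $\sigma_{v+1}=\min\{j>\sigma_v:|S_j-S_{\sigma_v}|>\delta a_n\}$. Call the steps $\sigma_v-1$, $v\ge1$, *marked*. Any run of consecutive unmarked steps has a sum of modulus at most $2\delta a_n$.

Choose $\eta_0$ with $p(\eta_0,\delta)<1/2$. After each $\sigma_v$, with conditional probability at least $1/2$, the scale drops by $\eta_0a_n$ or the chain is absorbed before $\sigma_{v+1}$. This can happen at most $1+1/\eta_0$ times. So for large $n$ the expected number of marked steps is at most a constant $C_\delta$. By Lemma 3.2(c), applied at the times $\sigma_v$, the probability that some window contains two marked steps is at most $C_\delta p(\eta,\delta)+o(1)$.

Suppose that no window contains two marked steps. In a window without a marked step, all $r_j$ vanish and so does $r(B_i,q_{i-1}a_n)$. In a window with the marked step $j$, all other $r_{j'}$ vanish, and $|B_i-d_j|\le4\delta a_n$. Thus

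$$|r(B_i,q_{i-1}a_n)-r_j|\le(4\delta+\eta)a_n,$$

and both terms vanish unless $|d_j|>qa_n/2$. Steps of that size are marked for the threshold $q/4$, so their expected number is at most $C_{q/4}$. Finally, the part of $\widetilde Y$ after time $\tau(q)$ has second moment $O(q^2a_n^2)$. Therefore

$$\limsup_n\mathbb P_n(|\widetilde Y-U|>2\varepsilon a_n)\le\frac{Cq^2}{\varepsilon^2}+\frac{C_{q/4}(4\delta+\eta)}{\varepsilon}+C_\delta\,p(\eta,\delta).$$

This is arbitrarily small if we choose first $q$, then $\delta$, then $\eta$. So the laws of $\widetilde Y/a_n$ form a Cauchy sequence in the Lévy–Prokhorov metric. □

PROOF OF THEOREM 2.1. (i) The first assertion is Lemma 3.2(b). Conversely, let $X$ be selfdecomposable and put $X_1=0$ for the cofactor at $q=1$. Let $Y_k\overset{\mathcal L}{=}a_kX$ for $k<n_0$. For $k\ge n_0$, given $I_k$, let $b_k$ be distributed as $a_kX_q$ with $q=a_{I_k}/a_k$. Then $Y_n\overset{\mathcal L}{=}a_nX$ for all $n$.

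(ii) Fix $t$ and put $\theta=t/a_n$. Let $V$ bound $\mathcal G_n[|g_k(\theta)|]$, and let $\varphi_k$ be the characteristic function of $Y_k-m_k$. We use

$$\varphi_k(\theta)=\mathbb E\big[e^{i\theta D_k}\varphi_{I_k}(\theta)\big],\qquad\mathbb E|e^{i\theta D_k}-1|^2\le2|g_k(\theta)|. \tag{11}$$

Suppose that the accompanying laws converge to $\mathcal L(X)$. Then $X$ is infinitely divisible, and $\Psi_n(\cdot/a_n)$ converges locally uniformly to the distinguished logarithm $\psi$ of $\varphi$ [Sato (1999), Lemmas 7.7 and 7.8]. The function $F(k)=\Psi_k(\theta)$ has $\mathbb E\Delta F_k=-g_k(\theta)$. Lemma 3.1, with $f(x)=\psi(tx)$, gives $Q:=\mathcal G_n[\mathbb E|\Delta F_k|^2]\to0$.

The error made by inserting $e^F$ into the first relation in (11) is

$$\begin{aligned}e_k&:=\mathbb E\big[e^{i\theta D_k}e^{F(I_k)}\big]-e^{F(k)}\\&=\mathbb E\big[(e^{i\theta D_k}-1)\Delta(e^F)_k\big]+\mathbb E\big[\Delta(e^F)_k-e^{F(k)}\Delta F_k\big].\end{aligned}$$

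Since $\operatorname{Re}F\le0$, we have $|\Delta(e^F)_k|\le|\Delta F_k|$, and the last bracket has modulus at most $|\Delta F_k|^2/2$. By (11) and the Cauchy–Schwarz inequality,

$$|\varphi_n(\theta)-e^{\Psi_n(\theta)}|\le\mathcal G_n[|e_k|]\le\sqrt{2VQ}+Q/2\to0 .$$

Conversely, suppose $(Y_n-m_n)/a_n\overset{\mathcal L}{\to}X$, and now take $F(k)=\varphi_k(\theta)$. By (11),

$$\mathbb E\Delta F_k=-g_k(\theta)F(k)-\mathbb E\big[(e^{i\theta D_k}-1)\Delta F_k\big]. \tag{12}$$

Put $W=\mathcal G_n[|\mathbb E\Delta F_k|]$ and $Q=\mathcal G_n[\mathbb E|\Delta F_k|^2]$. Then (12) gives $W\le V+\sqrt{2VQ}$, while (8) with $z=0$ gives $Q\le1+2W$. Hence $W$ is bounded. By (9) and Lemma 3.1, $Q\to0$.

By (9) and Lemma 3.2(b), for large $n$ the distinguished logarithm of $\varphi_k$ is defined at $\theta$ for all $k\le n$. Its value $L(k)$ equals $\psi(ta_k/a_n)+o(1)$ uniformly. If $(a_k-a_{I_k})/a_n$ is below a suitable constant, then $|\Delta L_k|\le1$ and so $|\Delta L_k|\le C|\Delta F_k|$. Since $L$ is bounded, in all cases

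$$|\Delta L_k|\le C|\Delta F_k|+C(a_k-a_{I_k})/a_n .$$

Thus $\mathcal G_n[\mathbb E|\Delta L_k|^2]\to0$ by (4). Divide (12) by $F(k)$, use $\Delta F_k/F(k)=\Delta L_k+O(|\Delta L_k|^2)$, and apply $\mathcal G_n$. We obtain $-L(n)=-\Psi_n(\theta)+o(1)$, that is, $\Psi_n(t/a_n)\to\psi(t)$.

(iii) The conditions are sufficient by (ii). Suppose that $(Y_n-c_n)/a_n$ converges, and put $u_n=m_n-c_n=\mathbb E_n\widetilde Y$. By Lemma 3.3, $\widetilde Y/a_n$ converges in law and is bounded in $L_2$. Hence $u_n/a_n$ converges.

With $D_k^c=b_k+c_{I_k}-c_k$ we have $D_k=\widetilde D_k+r(D_k^c,a_k)$, where

$$\widetilde D_k=a_kh(D_k^c/a_k)+u_{I_k}-u_k .$$

By (6), $\mathbb E\widetilde D_k=0$. These variables are the martingale differences of $\widetilde Y-u_n$, so $\mathcal G_n[\mathbb E\widetilde D_k^2]=\operatorname{Var}\widetilde Y=O(a_n^2)$. Moreover,

$$|g_k(t/a_n)|\le\frac{t^2\,\mathbb E\widetilde D_k^2}{2a_n^2}+\mathbb E\Big[2\wedge\frac{|t\,r(D_k^c,a_k)|}{a_n}\Big].$$

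Lemma 3.3 shows that $(m_n)$ is admissible. Now (ii) gives the convergence of the accompanying laws. □

PROOF OF COROLLARY 2.2. Put $\kappa_k(u)=g_k(u/a_k)/\varepsilon_k$ and $x_j=\alpha_j/a_n$. Indices below a fixed $k_0$ contribute $o(1)$ to $\mathcal G_n[|g_k(t/a_n)|]$. For $k_0$ large enough, the other indices contribute to $\Psi_n(t/a_n)$ the amount

$$\mathbb E_n\sum_{j:N_j\ge k_0}(x_j-x_{j+1})\frac{\kappa_{N_j}(tx_j)}{x_j}.$$

We have $|\kappa_k(tx)|/x\le C_tx^{s-1}$ on $(0,1]$, and this bound is nonincreasing and integrable. Hence the centering is admissible, and the terms with $x_j\le\delta$ add up to $O(\delta^s)$. The remaining terms form a Riemann sum whose mesh tends to $0$ by (7). So $\Psi_n(t/a_n)\to\int_0^1\kappa(tx)x^{-1}dx$. This limit is continuous in $t$, and Theorem 2.1(ii) applies. □

**4. Applications and discussion.**

**Finite variances.** Write $\mu_n=\mathbb EY_n$ and $\sigma_n^2=\operatorname{Var}Y_n$, and suppose that $\sigma_n\sim a_n$ for a continuous scale. The centering $m_n=\mu_n$ is admissible, because $\mathbb ED_k=0$ and $\mathcal G_n[\mathbb ED_k^2]=\sigma_n^2$. Thus the means and the recurrence decide whether a limit exists and what it is.

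Neininger and Rüschendorf (2004b) assume that $\ln(n/(I_n\vee1))$ is bounded in $L_3$ and that its mean is eventually bounded away from $0$. For $a_n=\ln^\alpha(n\vee2)$ with $\alpha>0$, this gives

$$\mathbb E(1-a_{I_n}/a_n)\ge c/\ln n,\qquad\mathbb E(1-a_{I_n}/a_n)^2\le C/\ln^2n .$$

So (5) holds, and Theorem 2.1 applies to their setting.

**Stable and other limits at logarithmic scale.** Let $\ln(n/(I_n\vee2))$ be bounded in $L_2$, with mean tending to $1/\vartheta\in(0,\infty)$. Take $m_n=0$. The tolls below may depend on the indices in any way.

If all tolls have one law with $1-\mathbb Ee^{i\theta b_n}\sim|\theta|^\beta$ as $\theta\to0$, where $0<\beta\le2$, take $a_n=\ln^{1/\beta}(n\vee2)$. Corollary 2.2 applies with $\kappa(t)=-\beta\vartheta|t|^\beta$. The limit is stable, with $\varphi(t)=e^{-\vartheta|t|^\beta}$.

If instead $b_n=\ln n$ with probability $1/\ln n$ and $b_n=0$ otherwise, take $a_n=\ln(n\vee2)$. Then $\kappa(t)=\vartheta(e^{it}-1)$, and the limit is the generalized Dickman law with parameter $\vartheta$.

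**Destruction of recursive trees.** Remove a uniform edge from a random recursive tree with $n$ vertices. Given their sizes, the two parts are independent random recursive trees. The part not containing the root has size $J=J_n$, where

$$\mathbb P(J_n=j)=\frac n{(n-1)j(j+1)},\qquad1\le j<n;$$

see Meir and Moon (1974) and Panholzer (2004). Let a cut in a tree of size $n$ cost $n^p$. With $Y_1=0$, the costs of isolating the root and of destroying the whole tree satisfy, respectively,

$$Y_n\overset{\mathcal L}{=}Y_{n-J}+n^p,\qquad Y_n\overset{\mathcal L}{=}Y^{(1)}_{n-J}+Y^{(2)}_J+n^p .$$

COROLLARY 4.1. *Let $p\ge0$ in the first recurrence and $p>0$ in the second. Put $a_n=n^{p+1}/\ln^2n$ for $n\ge8$, and $m_n=\sum_{k=2}^nk^p/\ln(k/\ln k)$. In both cases $(Y_n-m_n)/a_n$ converges to the $1$-stable law with*

$$\ln\varphi(t)=\frac{-\pi|t|/2+it\ln|t|-it}{p+1}.$$

PROOF. Put $\ell=n/\ln n$ and $y=J/\ell$. Since $\mathbb EJ\sim\ln n$ and $\mathbb EJ^2=O(n)$, condition (5) holds and $\varepsilon_n\sim(p+1)/\ell$. For the first recurrence,

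$$Z:=\frac{D_n}{a_n}=\frac{\ln n}\ell-y\,\frac{\ln n}{\ln\ell}\big(1+O(J/n)\big).$$

For $x>0$ we have $\ell\,\mathbb P(y>x)\to1/x$, $\ell\,\mathbb P(y>x)\le C/x$ and $\ell\,\mathbb E[Z^2;y\le x]\le Cx+o(1)$. With Euler's constant $\gamma_E$, we have $\mathbb E[J;J\le\ell]=\ln\ell+\gamma_E-1+o(1)$, and hence $\ell\,\mathbb E[Z;y\le1]\to1-\gamma_E$. These estimates give $\ell|g_n(t/a_n)|\le C|t|^{1/2}$ for $|t|\le1$. They also give, locally uniformly,

$$\ell\,g_n(t/a_n)\to it(1-\gamma_E)+\int_0^\infty\frac{e^{-itx}-1+itx\mathbf 1_{\{x\le1\}}}{x^2}\,dx=-\frac\pi2|t|+it\ln|t| .$$

Corollary 2.2 yields the assertion.

For the second recurrence put $u_n=n^{p+1}/\ln(n+1)$. Then $u_n-\mathbb Eu_{n-J}-\mathbb Eu_J\sim(p+1)n^p$, so $\mu_n\le Cu_n$ by induction. Adding $Y_J^{(2)}$ to the toll changes $\ell g_n(t/a_n)$ by at most $\ell\,\mathbb E[2\wedge|t|\mu_J/a_n]$. The values $J<\sqrt n$ contribute $O(|t|n^{-p/2}\ln n)$. For the other values $\mu_J/a_n\le Cy^{p+1}\ln^{-p}n$, so they contribute $O((|t|\ln^{-p}n)^{1/(p+1)})$. Corollary 2.2 applies with the same $\kappa$. □

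The case $p=0$ is the theorem of Drmota, Iksanov, Möhle and Rösler (2009).

**Continuity cannot be dropped.** Let $X$ be arbitrary, $Y_0=0$ and $a_n=\ln(n+2)$. With probability $1/n$ let $I_n=0$ and $b_n\overset{\mathcal L}{=}a_nX$. Otherwise let $I_n=n-1$ and $b_n=0$. The limit equation is degenerate. The toll is paid at an index uniform on $\{1,\dots,n\}$, so $Y_n/a_n\overset{\mathcal L}{\to}X$.

**5. Branching recurrences and applications.** We return to (1). Assume that all $Y_n$ are square integrable and that $\sum_r\mathbb P(I_r^{(n)}=n)<1$ for $n\ge n_0$. A problem of size $k<n_0$ is regarded as having toll $Y_k$ and no subproblems. From now on $G(n,k)$ is the expected number of problems of size $k$ in the whole recursion tree. It is finite, and $\mathcal G_n$ is defined from it as before.

For a sequence $z$ write $\Delta z_k=\sum_rz_{I_r^{(k)}}-z_k$. The defects of the mean and of the variance are

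$$D_k:=b_k+\Delta\mu_k,\qquad\Gamma_k:=\Delta\sigma_k^2 .$$

They satisfy $\mathbb ED_k=0$, $\mathbb E\Gamma_k=-\mathbb ED_k^2$ and $\mathcal G_n[\mathbb ED_k^2]=\sigma_n^2$. Put $\varrho(x)=x^2\wedge|x|$.

THEOREM 5.1. *Assume $\sigma_n\to\infty$ and $\max_{k\le n}\sigma_k=O(\sigma_n)$. The following are equivalent.*

(a) *$(Y_n-\mu_n)/\sigma_n\overset{\mathcal L}{\to}\mathcal N(0,1)$, and $\mathcal G_n[\mathbb P(|\Gamma_k|>\varepsilon\sigma_n^2)]\to0$ for every $\varepsilon>0$.*

(b) *For every $\varepsilon>0$,*

$$\mathcal G_n\big[\mathbb E[D_k^2;|D_k|>\varepsilon\sigma_n]\big]=o(\sigma_n^2), \tag{13}$$

*and*

$$\mathcal G_n\big[\mathbb E\varrho(\Gamma_k/\sigma_n^2)\big]\to0. \tag{14}$$

For sums of independent variables, the second condition in (a) is Feller's negligibility condition and (13) is Lindeberg's condition. In that case (14) follows from either of them.

PROOF. Carry out the splits one at a time, and let $\mathbb E^j$ denote conditional expectation given the first $j$ splits. Let $S_j$ be the sum of their defects $D$. Let $R_j$ be the sum of the variances of the problems still pending. Then $R_j$ is a nonnegative supermartingale.

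Fix $t\ne0$ and put $\theta=t/\sigma_n$ and $f_j=\exp(-\theta^2R_j/2)$. Write $x_j=\theta D$ and $y_j=\theta^2\Gamma/2$ for the next split. Then $f_{j+1}=f_je^{-y_j}$, $y_j\ge-C$, and

$$\mathbb E^jx_j=0,\qquad\mathbb E^j(x_j^2/2+y_j)=0,\qquad\mathbb E\sum_jx_j^2=t^2 .$$

Put $u_1(x)=\cos x-1+x^2/2\ge0$ and $u_2(y)=e^{-y}-1+y$. On $y\ge-C$, the function $u_2$ is comparable to $\varrho$, and $(e^{-y}-1)^2\le C'\varrho(y)$. We have

$$\begin{aligned}e_j&:=\mathbb E^j[e^{ix_j}f_{j+1}]-f_j\\&=f_j\,\mathbb E^j\big[(e^{ix_j}-1-ix_j+x_j^2/2)+u_2(y_j)+(e^{ix_j}-1)(e^{-y_j}-1)\big].\end{aligned} \tag{15}$$

Assume (b). Telescoping gives

$$\mathbb Ee^{i\theta(Y_n-\mu_n)}-e^{-t^2/2}=\mathbb E\sum_je^{i\theta S_j}e_j .$$

The three terms in (15) contribute $o(1)$ by (13), by (14), and by (14) together with the Cauchy–Schwarz inequality. The second condition in (a) follows from (14).

Assume (a). The squares of the standardized variables $(Y_k-\mu_k)/\sigma_k$, $\sigma_k>0$, are then uniformly integrable. Consequently the characteristic function of $Y_k-\mu_k$ satisfies

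$$\varphi_k(\theta)=\exp\big(-\theta^2\sigma_k^2(1+o(1))/2\big)\qquad\text{uniformly in }k\le n .$$

Indeed, uniform integrability handles small values of $|\theta|\sigma_k$, and convergence in law handles the others. Let $F_j$ be the product of the $\varphi_k(\theta)$ over the pending problems, and put $H_j=F_j-f_j$. Since $ze^{-z/2}$ is bounded on $[0,\infty)$, we obtain $\sup_j|H_j|\le\delta_n$ with deterministic $\delta_n\to0$.

We have $\mathbb E^j[e^{ix_j}F_{j+1}]=F_j$. The argument following (12) therefore gives $\mathbb E\sum_j|\mathbb E^j(F_{j+1}-F_j)|=O(1)$. Also

$$\mathbb E^j(f_{j+1}-f_j)=f_j\,\mathbb E^j[u_2(y_j)+x_j^2/2]\ge0. \tag{16}$$

So the drift of $H$ has bounded expected total variation. The identity (8), applied to the process $H$ with $z=0$, now shows that $\mathbb E\sum_j|H_{j+1}-H_j|^2\to0$. Since

$$-e_j=\mathbb E^j(H_{j+1}-H_j)+H_j\,\mathbb E^j(e^{ix_j}-1)+\mathbb E^j\big[(e^{ix_j}-1)(H_{j+1}-H_j)\big],$$

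it follows that $\mathbb E\sum_je_j\to0$.

Take real parts in (15). For each $\delta\in(0,1)$, the last term contributes at most $C\delta+C\,\mathbb E\#\{j:|y_j|>\delta\}$, and this expectation tends to $0$ by (a). Hence

$$\mathbb E\sum_jf_j\big(u_1(x_j)+u_2(y_j)\big)\to0. \tag{17}$$

It remains to remove the weights $f_j$. Keep $\theta$ fixed and start the recursion at any $k\le n$. Let $E_k$ be the expected sum in (17), and let $E_k^*$ be the same expected sum without weights. By (16), $E_k\le1-f_0\le\theta^2\sigma_k^2/2$.

Let $T$ be the first time with $R_j>M\sigma_n^2$. Then $\mathbb P(T<\infty)\le C/M$. On this event, $R_T$ is at most the conditional second moment of $Y_k-\mu_k$. Uniform integrability thus gives $\mathbb E[R_T;T<\infty]\le\omega_M\sigma_k^2$, where $\omega_M\to0$ as $M\to\infty$.

Let $B$ be the smallest number with $E_k^*\le B\theta^2\sigma_k^2$ for all $k\le n$. It is finite, because $E_k^*=0$ when $\sigma_k=0$. Splitting the sum at $T$ yields

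$$E_k^*\le e^{t^2M/2}E_k+B\omega_M\theta^2\sigma_k^2 .$$

Choosing $M$ with $\omega_M\le1/2$ shows that $B$ is bounded uniformly in $n$. Now take $k=n$, use (17), and let $M\to\infty$. We get $E_n^*\to0$ for every $t$. This gives (14). It also gives (13), because $u_1(x)\ge x^2/4$ for $x^2\ge8$. □

**Pittel's principle.** Pittel (1999) proposed that a recursively defined quantity with nearly linear mean and variance should be asymptotically normal. Corollary 5.2 of Neininger and Rüschendorf (2004a) confirms this when the coefficients converge to a nondegenerate equation and moments of order above two are controlled. Brandenberger, Chin and Mossel (2026, Proposition 1.3) treat the critical beta-splitting tree, assuming power-saving error terms. None of these restrictions is needed.

COROLLARY 5.2. *Suppose that for $n\ge n_0$ we have $I_r^{(n)}\le n-1$ and $n-d\le\sum_rI_r^{(n)}\le n$, with a constant $d$. Let $\sigma_n^2\sim nL(n)$, where $L$ is positive, nondecreasing and slowly varying. Then $(Y_n-\mu_n)/\sigma_n\overset{\mathcal L}{\to}\mathcal N(0,1)$ if and only if (13) holds.*

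*In particular, the limit is normal if $\mu_n=\mu n+o(\sigma_n)$ and either the $b_n$ are bounded with $\|b_n\|_\infty=o(\sigma_n)$, or the $b_n^2$ are uniformly integrable.*

PROOF. By induction, the recursion tree has at most $2n$ nodes of positive size, hence $O(n)$ nodes in all. We show that $\mathcal G_n[\mathbb E\Gamma_k^2]=o(\sigma_n^4)$. This implies (14) and the second condition in (a).

Put $s_k=kL(k)$. Then $\Delta s_k\le0$ and $\mathcal G_n[\mathbb E|\Delta s_k|]=s_n$. By slow variation, $|\Delta s_k|=o(s_n)$ uniformly in $k\le n$. Hence $\mathcal G_n[\mathbb E(\Delta s_k)^2]=o(s_n^2)$.

Given $\varepsilon>0$, choose $l\ge n_0$ with $|\sigma_k^2-s_k|\le\varepsilon s_k$ for $k>l$. Write $\sigma_k^2=s_k+p_k+q_k$, where $p$ is supported on $k\le l$ and $q$ on $k>l$. The increments $\Delta p_k$ are bounded, so $\mathcal G_n[\mathbb E(\Delta p_k)^2]=O(n)=o(s_n^2)$.

For $k\le l$ we have $\Delta q_k=0$. For $k>l$,

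$$|\mathbb E\Delta q_k|\le\mathbb ED_k^2+\mathbb E|\Delta s_k|+\mathbb E\sum_r|p_{I_r^{(k)}}| .$$

The problems of size at most $l$ whose parents have size above $l$ have total size at most $n$, and $|p_k|\le C(s_k+1)$. Thus $\mathcal G_n[|\mathbb E\Delta q_k|]\le Cs_n$, with $C$ independent of $l$. The sum of $q$ over the pending problems never exceeds $\varepsilon s_n$ in modulus. Applying (8) to this sum gives $\mathcal G_n[\mathbb E(\Delta q_k)^2]\le2C\varepsilon s_n^2$. The claim follows, and Theorem 5.1 gives the equivalence.

Under the last hypotheses, $|D_k|\le|b_k|+o(\sigma_n)$ uniformly in $k\le n$. Together with $\mathcal G_n[1]=O(\sigma_n^2)$, this gives (13). □

**The infinitesimal limit equation.** We finally allow macroscopic splits that are rare in each step but do occur along the recursion. Let $(a_n)$ be a scale and take $m_n=\mu_n$ in (2). Let $P_n$ be the law of $(A^{(n)},b^{(n)})$ on $[0,1]^K\times\mathbb R$. Degeneracy means that $P_n$ concentrates at the point $e=(1,0,\dots,0;0)$. We magnify $P_n$ by a factor $\lambda_n>0$, as Haas and Miermont (2012) do for splitting distributions.

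Put $w_1=1-A_1$, $w_2=\sum_{r\ge2}A_r^2$ and $w_3=b^2$. Assume that there are a measure $\nu$ on the complement of $\{e\}$ and constants $\beta_1,\beta_3\ge0$, $\beta_2=0$, such that

$$\lambda_nw_iP_n\to\beta_i\delta_e+w_i\nu\quad\text{weakly as finite measures},\qquad i=1,2,3. \tag{18}$$

THEOREM 5.3. *Assume (18). Assume also that $\sup_n\lambda_n\mathbb E\sum_{r\ge2}(A_r^{(n)})^s<\infty$ for some $s\in(0,2)$, and that*

$$\Lambda:=2\beta_1+\int\Big(1-\sum_rA_r^2\Big)d\nu>0 .$$

*Then exactly one centered law with finite variance has a characteristic function solving*

$$-\beta_1t\varphi'(t)-\frac{\beta_3t^2}2\varphi(t)+\int\Big(e^{itb}\prod_r\varphi(A_rt)-(1+itb)\varphi(t)\Big)d\nu=0. \tag{19}$$

*Its variance is $v=(\beta_3+\int b^2d\nu)/\Lambda$. The variables $(Y_n-\mu_n)/a_n$ converge to this law, and $\sigma_n^2/a_n^2\to v$.*

For $\lambda_n=1$, equation (19) is the usual fixed-point equation. The degenerate case corresponds to $\lambda_n\to\infty$.

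PROOF. We omit the superscript $(n)$ on the coefficients.

*Contraction.* By (18), $\lambda_n(1-\mathbb E\sum_rA_r^2)\to\Lambda$. For $p\in(s\vee1,2)$ and $A\in[0,1]$,

$$0\le A^p-A^2\le(2-p)A^p|\ln A|\le(2-p)\Big((1-A)\wedge\frac{A^s}{p-s}\Big).$$

So we can fix $p<2$ with $\liminf\lambda_n(1-\mathbb E\sum_rA_r^p)>0$. For $p<p'\le2$ and reals $z_n\ge0$ this implies

$$z_n\le\mathbb E\sum_rA_r^{p'}z_{I_r^{(n)}}+o(1/\lambda_n)\quad\Longrightarrow\quad z_n\to0. \tag{20}$$

Indeed, for each $\varepsilon>0$, induction gives $z_n\le\varepsilon+C_\varepsilon a_n^{p-p'}$. The terms with $I_r^{(n)}=n$, which have total weight less than $1$, are moved to the left side.

*Consistency.* Let $T_n\chi(t)=\mathbb E[e^{itb}\prod_r\chi(A_rt)]$, and denote the left side of (19) by $\mathcal A\varphi$. Let $\chi_n\to\chi$ be characteristic functions of centered laws with bounded variances. We claim that

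$$\lambda_n(T_n\chi_n-\chi_n)\to\mathcal A\chi \tag{21}$$

locally uniformly, and that the left side is $O(t^2)$ uniformly in $n$ for bounded $t$.

Let $\Phi_\chi$ be the integrand in (19) with $\varphi$ replaced by $\chi$. Since $\mathbb Eb=0$, we have $T_n\chi-\chi=\int\Phi_\chi\,dP_n$. Write

$$\Phi_\chi=(e^{itb}-1-itb)\chi(t)+e^{itb}\Big(\prod_r\chi(A_rt)-\chi(t)\Big).$$

Put $w=w_1+w_2+w_3$. For bounded $t$, Taylor expansion gives

$$\Phi_\chi=-w_1t\chi'(t)-\tfrac12w_3t^2\chi(t)+H_\chi,\qquad|H_\chi|\le Ct^2\big(w_2+w(\sqrt w\wedge1)\big),$$

where $C$ depends only on bounds for $|t|$ and for the variance. This proves the $O(t^2)$ bound.

Now $\chi_n'\to\chi'$ locally uniformly. Away from $e$, the functions $H_{\chi_n}/w$ are bounded and continuous, and they converge locally uniformly. Small neighborhoods of $e$ contribute little to $\lambda_n\int H_{\chi_n}dP_n$, because $\beta_2=0$. Thus (18) yields (21). The argument also applies along subsequences.

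*Existence.* For large $n$ we have $\mathbb E\sum_rA_r^2<1$. By Rösler (1992), $T_n$ then has a fixed point $\chi_n$ that is centered and has finite variance. That variance is $\mathbb Eb^2/(1-\mathbb E\sum_rA_r^2)$, which tends to $v$. By (21), any subsequential limit of $(\chi_n)$ solves (19). Dividing (19) by $t^2$ and letting $t\to0$ shows that every centered solution with finite variance has variance $v$.

*Convergence and uniqueness.* Let $\varphi$ be any such solution, and let $\chi^*_n$ be the characteristic function of $X_n$. Fix $p'\in(p,2)$ and $T>0$. We use a Fourier distance of the kind introduced by Gabetta, Toscani and Wennberg (1995):

$$z_n=\sup_{0<|t|\le T}\frac{|\chi^*_n(t)-\varphi(t)|}{|t|^{p'}}<\infty .$$

By (2),

$$z_n\le\mathbb E\sum_rA_r^{p'}z_{I_r^{(n)}}+\sup_{0<|t|\le T}\frac{|T_n\varphi(t)-\varphi(t)|}{|t|^{p'}} .$$

The last term is $o(1/\lambda_n)$ by (21) and the $O(t^2)$ bound. So (20) gives $\chi^*_n\to\varphi$, which also proves uniqueness. Finally,

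$$\operatorname{Var}X_n=\mathbb E\sum_rA_r^2\,\frac{\sigma^2_{I_r^{(n)}}}{a^2_{I_r^{(n)}}}+\mathbb Eb^2,$$

so (20) applies to $z_n=|\operatorname{Var}X_n-v|$ with $p'=2$. □

**The Sackin index of the critical beta-splitting tree.** In this tree, a set of $n$ leaves splits into parts of sizes $i$ and $n-i$ with probability $n/(2h_{n-1}i(n-i))$, where $h_n$ is the $n$th harmonic number. Aldous and Janson (2023, Section 7) ask for the distribution of its balance indices. The Sackin index $Y_n$ is the sum of the depths of all leaves. It satisfies (1) with $K=2$, $b_n=n$ and $Y_1=0$. Put

$$b(y)=\frac{y\ln y+(1-y)\ln(1-y)}{\zeta(2)}.$$

COROLLARY 5.4. *The Sackin index satisfies*

$$\operatorname{Var}Y_n\sim\frac{2\zeta(3)-\zeta(2)}{\zeta(2)^2}\,n^2\ln^2n .$$

*The variables $(Y_n-\mathbb EY_n)/(n\ln n)$ converge to the unique centered law with finite variance whose characteristic function solves*

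$$\int_0^{1/2}\Big(e^{itb(y)}\varphi(yt)\varphi((1-y)t)-(1+itb(y))\varphi(t)\Big)\frac{dy}{y(1-y)}=0 .$$

PROOF. By Aldous and Pittel (2025, Theorem 1.2), the mean depth of a leaf is

$$\frac{\mu_n}n=\frac{\ln^2n}{2\zeta(2)}+B\ln n+O(1)$$

with a constant $B$. Take $a_n=n\ln(en)$ and $\lambda_n=h_{n-1}$. Let the second subproblem be the smaller one, of size $ny$. Then

$$b^{(n)}=b(y)+O(1/\ln n),\qquad A_2^{(n)}\le y,\qquad1-A_1^{(n)}\le Cy,$$

and $A^{(n)}\to(1-y,y)$ uniformly for $y$ bounded away from $0$.

Expectations multiplied by $\lambda_n$ are Riemann sums for the measure $dy/(y(1-y))$ on $(0,1/2]$. The values $y\le\delta$ contribute $O(\delta)+O(1/\ln n)$ to $\lambda_n\mathbb Ew$. Hence Theorem 5.3 applies with $\beta_1=\beta_3=0$, $s=1$ and $\Lambda=1$. Finally,

$$\zeta(2)^2v=\int_0^1\Big(\frac{y\ln^2y}{1-y}+\ln y\ln(1-y)\Big)dy=2\zeta(3)-\zeta(2).\qquad\square$$
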